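\documentclass[12pt]{article}
\usepackage[totalwidth=460truept,totalheight=600truept]{geometry}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\BW}{\mathrm{BW}}
\newcommand{\ph}{\mathrm{phys}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\huge \textbf{The Higgs Boson}}

\vskip.4truecm

{\huge \textbf{Is Not A Fakeon}}

\vskip1truecm

\textbf{Abstract}
\end{center}

Whether the Higgs boson is a physical particle or a fakeon, i.e. a purely
virtual particle, has been regarded as a question for future experiments. We
show that it can be answered now. If a fakeon can decay into physical
particles, no nonnegative cross sections have its perturbative expansion, not
even asymptotically. Arbitrary effects in the peak region do not restore the
signature of a fakeon, because they leave at least one half of the imaginary
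part that is supposed to vanish. If the principal value is damped instead, with
any profile and on any scale, the squared distance between the dressed
propagator and the Breit-Wigner one is at most $1-\mu$, where $\mu$ is the
signal strength. For the Higgs boson, the LHC data give $1-\mu<0.1$. We also
rule out a fake top quark, fake gluons and fake right-handed neutrinos, apart
from those that are decoupled or lighter than about 1.4\,eV.

\vfill\eject

The Higgs boson has never left a track in a detector. What we know about it
comes from its decay products and its virtual effects. This led Anselmi
\cite{nature} to suggest that it might be a ``fakeon'': its field would appear
in the Lagrangian as usual, but its quanta would be removed from the spectrum
by a different quantization of the pole. In this paper we show that this is not
the case.

Fakeons were introduced to eliminate the ghosts of higher-derivative gravity
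\cite{LWgrav,fakeons}. The prescription that defines them drops the thresholds
at which they would be produced, and obeys the optical theorem order by order
\cite{fakeons,diagrammar}. Thus, the signature of a fakeon is the absence of
certain imaginary parts. On this basis, it was shown in ref. \cite{nature} that
the particles of the standard model are physical, with four possible
exceptions: the Higgs boson, the top quark, the gluons and the right-handed
neutrinos. The first three cases were left to precision measurements. In
particular, a fake Higgs boson would be revealed by the vanishing of
$\mathcal{I}_{ZH}^{Z}$, the imaginary part of the $Z$ self-energy with $Z$ and
$H$ in the loop. No test was offered for the fourth case.

Massless fakeons were later discarded, because they would violate causality at
large distances \cite{diagrammar}, but the Higgs boson has remained a candidate
\cite{fIDM,melis}. It also emerged that the dressed propagator of a fakeon is a
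delicate matter. Its formal resummation is the same as for a physical particle,
but misses contact terms \cite{corr,peak}. In ref. \cite{peak} these terms were
computed to all orders and shown not to add up to a distribution. The conclusion
drawn there was that the peak is governed by nonperturbative effects and
protected by a ``peak uncertainty'' of half the width. Recently, Strumia
\cite{strumia} has let the width override the prescription and found that a
fakeon with negative residue then behaves as a Lee-Wick resonance.

The tension between the width and the prescription is therefore known. What we
add are three statements that do not rely on a specific model of the peak. They
correspond to three ways of understanding the fakeon hypothesis. (A) If the
perturbative expansion is taken as it stands, a fakeon that can decay is
incompatible with nonnegative probabilities. (B) If the expansion is trusted
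only where the self-energy series converges, $\mathcal{I}_{ZH}^{Z}$ is at least
one half of its usual value. (C) If the principal value is damped near the pole,
the total rate controls the whole dressed propagator, even when the peak cannot
be resolved. We prove these statements first and then apply them to the four
open cases.

We begin by fixing the notation. The loops are counted by a parameter
$\lambda$, so that the cubic couplings are $\mathcal{O}(\lambda)$ and the
quartic ones are $\mathcal{O}(\lambda^{2})$, at fixed masses. Let $F$ be a field
of mass $m>0$ and momentum $q$, and let $x=q^{2}-m^{2}$. Omitting the factor $i$
and the spin structure, its free propagator $D_{0}$ is
\begin{equation}
\frac{1}{x+i\epsilon}\qquad\text{or}\qquad\frac{x}{x^{2}+\mathcal{E}^{4}},
\label{free}
\end{equation}
according to whether $F$ is physical or fake, where $\epsilon$ and
$\mathcal{E}$ tend to zero. We need only the following rules of the fakeon
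diagrammatics \cite{diagrammar,peak}. The cuts through $F$ vanish. A loop keeps
its usual value as long as no threshold involving $F$ is reached. An $F$ line
that does not belong to a loop gives the principal value $\mathcal{P}(1/x)$, and
$k$ such lines with the same momentum give the Hadamard finite part
\begin{equation}
\Pf\frac{1}{x^{k}}=\frac{(-1)^{k-1}}{(k-1)!}\,
\frac{\mathrm{d}^{k-1}}{\mathrm{d}x^{k-1}}\,\mathcal{P}\frac{1}{x}
\label{pf}
\end{equation}
(see formula (3.7) of \cite{peak}).

We renormalize the mass and the field on shell. Close to the pole, the
self-energy is then $-i\gamma$, where $\gamma=m\Gamma$ and $\Gamma$ is the total
width into physical particles. The dressed propagator is
\begin{equation}
D=D_{0}\sum_{k=0}^{\infty}(-i\gamma D_{0})^{k}=\frac{D_{0}}{1+i\gamma D_{0}}.
\label{dressed}
\end{equation}
Away from the pole we have $D_{0}=1/x$ with both prescriptions. Hence the series
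converges for $|x|>\gamma$, and its sum is the Breit-Wigner propagator
$D_{\BW}=1/(x+i\gamma)$. We call $|x|\leqslant\gamma$ the peak region.

Consider now a collision of two physical particles, in which $F$ can be produced
and decay. By this we mean that $q$ is the total momentum of some of the final
particles, which are all physical, and that the lowest-order amplitude is
\begin{equation}
\lambda^{n}\left(\frac{r}{x}+b\right).
\label{amp}
\end{equation}
Here $r$ and $b$ are smooth near an interior point $P$ of the phase space where
$x=0$, and $r(P)\neq0$. Let $\varphi$ be a smooth acceptance function, supported
in a small neighborhood of $P$ and independent of $\lambda$. Denote by
$\sigma[\varphi]$ the cross section weighted with $\varphi$, and by
$h_{\varphi}(x)$ the integral of $\varphi|r+xb|^{2}$ over the phase space at
fixed $x$, including the flux factor and the spin sums. The fakeon rules predict
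\begin{equation}
\lim_{\lambda\rightarrow0}\lambda^{-2n}\sigma[\varphi]
=\Pf\int\mathrm{d}x\,\frac{h_{\varphi}(x)}{x^{2}}.
\label{pred}
\end{equation}
There is no contribution of lower order, because the cut through $F$ is absent.
Note that $\varphi$ does not attempt to resolve the peak, since it stays fixed
while $\gamma$ tends to zero. Our first result is the following.

\medskip\noindent(A) \textit{No family of nonnegative cross sections satisfies
(\ref{pred}) for every $\varphi$. More precisely, if (\ref{pred}) holds for the
functions that vanish around $x=0$, then $\lambda^{-2n}\sigma[\varphi]$ tends to
infinity for every $\varphi\geqslant0$ with $\varphi(P)>0$.}\medskip

To prove it, take a smooth function $\chi_{\delta}(x)$ with values in $[0,1]$,
equal to zero for $|x|<\delta/2$ and to one for $|x|>\delta$. Positivity gives
$\sigma[\varphi]\geqslant\sigma[\varphi\chi_{\delta}]$, and (\ref{pred}) applies
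to $\varphi\chi_{\delta}$. Therefore,
\begin{equation}
\liminf_{\lambda\rightarrow0}\lambda^{-2n}\sigma[\varphi]\geqslant
\int_{|x|>\delta}\mathrm{d}x\,\frac{h_{\varphi}(x)}{x^{2}}.
\label{lower}
\end{equation}
The function $h_{\varphi}$ is continuous and nonnegative, with
$h_{\varphi}(0)>0$, so the right-hand side grows like $2h_{\varphi}(0)/\delta$
for $\delta\rightarrow0$. The left-hand side does not depend on $\delta$, so it
is infinite. The right-hand side of (\ref{pred}) is finite, which proves (A).
The argument also shows that nothing is gained by adding finite contact terms
to (\ref{pf}).

The failure shows up as a negative cross section. Let $f$ be smooth, even and
compactly supported, with $0\leqslant f\leqslant f(0)=1$, and multiply $\varphi$
by $f(x/\Delta)$. When $h_{\varphi}$ is expanded around $x=0$, the linear term
drops out by parity, and the right-hand side of (\ref{pred}) becomes
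\begin{equation}
-\frac{h_{\varphi}(0)}{\Delta}\int_{-\infty}^{+\infty}\mathrm{d}y\,
\frac{1-f(y)}{y^{2}}+\mathcal{O}(\Delta).
\end{equation}
This is negative for small $\Delta$, whatever the background $b$. There is no
conflict with the proofs of perturbative unitarity. They establish identities
among formal series, which do not imply positivity when the amplitudes are not
square integrable. A physical particle has no such problem
\cite{veltman}, because in the expansion \cite{tkachov}
\begin{equation}
\frac{1}{x^{2}+\gamma^{2}}=\frac{\pi}{\gamma}\delta(x)+\Pf\frac{1}{x^{2}}
+\mathcal{O}(\gamma)
\label{tk}
\end{equation}
the finite part is just a correction to a larger, positive term. That is the
term removed by the fakeon prescription.

The contradiction can also be derived from the amplitudes alone. Assume that
$F$ decays into two physical particles at the tree level, and consider their
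elastic scattering, with $x=s-m^{2}$ and an infrared regulator in place, if
needed. On smooth wave packets $\Phi$ and $\Psi$, the fakeon rules give
\begin{equation}
\langle\Phi|S|\Psi\rangle=\langle\Phi|\Psi\rangle
+i\lambda^{2}\langle\Phi|T|\Psi\rangle+\mathcal{O}(\lambda^{4}),
\end{equation}
where $T$ is Hermitian. If this were the expansion of a unitary operator, we
would have
\begin{equation}
\Vert(S-1)\Psi\Vert^{2}=2\,\mathrm{Re}\langle\Psi|1-S|\Psi\rangle
\leqslant C^{2}\lambda^{4}
\end{equation}
for small $\lambda$, with a constant $C$ that depends only on $\Psi$. The
Schwarz inequality would then give $|\langle\Phi|T|\Psi\rangle|\leqslant
C\Vert\Phi\Vert$ for every $\Phi$, so $T\Psi$ would be square integrable.
However, the total momentum is conserved, so the pole $1/x$ is not smeared by
$\Psi$. It appears in $T\Psi$, with a nonzero residue if $\Psi$ overlaps with the
decay products of $F$, and is not square integrable.

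Summing the series does not help. For an isolated resonance with constant
$\gamma$, the $S$ matrix in the state into which $F$ decays is
\begin{equation}
S=1-2i\gamma D=1+2\sum_{k=1}^{\infty}(-i\gamma)^{k}\,\Pf\frac{1}{x^{k}}.
\label{smatrix}
\end{equation}
Take a packet whose distribution in $x$ is a Gaussian with zero mean and
variance $\Delta^{2}$, and let $M_{k}$ be the average of $\Pf\,x^{-k}$. We have
$M_{0}=1$, $M_{1}=0$ and, integrating by parts,
$(k-1)\Delta^{2}M_{k}=-M_{k-2}$. Hence, the odd terms vanish and
\begin{equation}
\langle\Psi|S|\Psi\rangle=1+2\sum_{j=1}^{\infty}\frac{1}{(2j-1)!!}
\left(\frac{\gamma}{\Delta}\right)^{2j}>1.
\end{equation}
The series converges for every $\Delta$, and the probability that the packet
goes through unchanged exceeds one. This includes the packets with
$\Delta\gg\gamma$, which respect the peak uncertainty.

A second attitude is to trust (\ref{dressed}) only for $|x|>w$, for some
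$w\geqslant\gamma$, and leave the rest to unknown effects. From now on we work
in the narrow-width limit. By (\ref{tk}), a physical $F$ gives
$\sigma_{\ph}[\varphi]=\pi\lambda^{2n}h_{\varphi}(0)/\gamma$, which is the
production cross section times the branching ratio. We define the signal
strength as $\mu=\sigma/\sigma_{\ph}$. It is equal to one for a physical
particle, while (\ref{pred}) gives $\mu\rightarrow0$. If the unknown effects
act on the propagator only, $\mu$ is the same in every process and reads
\begin{equation}
\mu=\int\mathrm{d}x\,\rho(x),\qquad\rho=\frac{\gamma}{\pi}|D|^{2}.
\label{mu}
\end{equation}
The next bound does not need this assumption.

\medskip\noindent(B) \textit{If the cross sections are nonnegative and are given
by the resummed series for $|x|>w$, then}
\begin{equation}
\mu\geqslant\frac{2}{\pi}\arctan\frac{\gamma}{w}
\label{half}
\end{equation}
\textit{in the limit $\gamma\rightarrow0$ at fixed $w/\gamma$. In particular,
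$\mu\geqslant1/2$ if the series is trusted wherever it converges.}\medskip

Indeed, $\sigma[\varphi]$ is at least the integral of
$\lambda^{2n}\varphi|rD_{\BW}+b|^{2}$ over $|x|>w$. The terms that contain $b$
are at most $\mathcal{O}(\ln\gamma)$, so they disappear when we divide by
$\sigma_{\ph}$. In the remaining term we set $x=\gamma y$. By dominated
convergence, its ratio to $\sigma_{\ph}$ tends to the integral of
$1/[\pi(1+y^{2})]$ over $|y|>w/\gamma$, which is (\ref{half}). The bound is
attained by $D=0$ for $|x|\leqslant w$, a choice that preserves $|S|=1$ in
(\ref{smatrix}).

The importance of $\mu$ is that it multiplies the imaginary parts on which the
test of ref. \cite{nature} is based. Let $\mathcal{I}_{\ph}(s,q^{2})$ be the
value of $\mathcal{I}_{ZH}^{Z}$ for a physical Higgs boson of squared mass
$q^{2}$. By the optical theorem, the cuts through the $Z$ boson and the decay
products of $H$, summed over the decay channels, contribute
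\begin{equation}
\mathcal{I}_{ZH}^{Z}(s)=\int\mathrm{d}x\,\rho(x)\,
\mathcal{I}_{\ph}(s,m_{H}^{2}+x)\;\longrightarrow\;
\mu\,\mathcal{I}_{\ph}(s,m_{H}^{2}),
\label{optical}
\end{equation}
at every $s$ above the threshold. The right-hand side is of one-loop order. When
(\ref{mu}) does not apply, the bound (\ref{half}) still holds channel by channel.
So, no matter what happens in the peak region,
\begin{equation}
\mathcal{I}_{ZH}^{Z}\geqslant\frac{1}{2}\,\mathcal{I}_{\ph}.
\end{equation}
If both internal legs are candidate fakeons, as in a top loop, the two
integrals factorize and $1/2$ is replaced by $1/4$. We also see that the two
properties attributed to a fake Higgs boson in \cite{nature} cannot hold
together. A resonance that mimics a physical particle has $\mu=1$, while
$\mathcal{I}_{ZH}^{Z}=0$ requires $\mu=0$.

By (\ref{half}), the only way to obtain a small $\mu$ is to alter the theory in
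a region much larger than the peak. This brings us to the third attitude, which
is to keep a regulator in the free propagator. We say that $D_{0}$ is a
\textit{damped} principal value if it is real and
\begin{equation}
0\leqslant xD_{0}(x)\leqslant1.
\label{damped}
\end{equation}
The second expression of (\ref{free}) is of this type for every $\mathcal{E}$,
and so are the sharp and Gaussian cutoffs. The profile may depend in any way on
the couplings or on the resolution of the apparatus. We define $D$ by the last
expression of (\ref{dressed}), whether or not the series converges.

\medskip\noindent(C) \textit{For every damped principal value,}
\begin{equation}
\frac{\gamma}{\pi}\int\mathrm{d}x\,|D-D_{\BW}|^{2}\leqslant1-\mu.
\label{distance}
\end{equation}
\textit{If, in addition, the series (\ref{dressed}) converges for every $x$,
then}
\begin{equation}
\mu\leqslant\frac{1}{2}+\frac{1}{\pi}\simeq0.818.
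\label{conv}
\end{equation}
\textit{Neither bound can be improved.}\medskip

Write $\gamma D_{0}=\tan\theta$ and $\gamma/x=\tan\theta_{0}$, with angles in
$(-\pi/2,\pi/2)$. Condition (\ref{damped}) says that $\theta$ lies between $0$
and $\theta_{0}$. We have $\gamma D=\mathrm{e}^{-i\theta}\sin\theta
=(1-\mathrm{e}^{-2i\theta})/(2i)$, and the same with $\theta_{0}$ for $D_{\BW}$.
It follows that $\gamma|D-D_{\BW}|=|\sin(\theta_{0}-\theta)|$ and
\begin{align}
\gamma^{2}\left(|D_{\BW}|^{2}-|D|^{2}-|D-D_{\BW}|^{2}\right)
&=\sin(\theta_{0}-\theta)\left[\sin(\theta_{0}+\theta)
-\sin(\theta_{0}-\theta)\right]\notag\\
&=2\cos\theta_{0}\,\sin\theta\,\sin(\theta_{0}-\theta)\geqslant0,
\label{pointwise}
\end{align}
since the two sines in the last line have the same sign. Integrating over $x$
and using (\ref{mu}), we obtain (\ref{distance}). Equality holds for a sharp
cutoff, where $\theta$ is either $0$ or $\theta_{0}$. Next, convergence requires
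$|\theta|<\pi/4$, so $\rho=\sin^{2}\theta/(\pi\gamma)$ is smaller than
$1/(2\pi\gamma)$. The peak region then contributes at most $1/\pi$ to $\mu$,
while the rest contributes at most $1/2$, because $|D|\leqslant|D_{\BW}|$. This
proves (\ref{conv}). The bound is approached when $\theta=\theta_{0}$ outside
the peak region and $|\theta|$ tends to $\pi/4$ inside.

Formula (\ref{distance}) tells us that a damped fakeon cannot reproduce the
usual rate and hide an unusual peak at the same time. If $\mu=1$, its dressed
propagator is the physical one. The formula also limits the violation of
causality. Let $\widetilde{D}(t)=(2\pi)^{-1/2}\int\mathrm{d}x\,
\mathrm{e}^{-ixt}D(x)$, where $2mt$ is the proper time between production and
decay. Since $D_{\BW}$ is analytic in the upper half plane,
$\widetilde{D}_{\BW}$ vanishes for $t<0$. The Plancherel theorem then gives
\begin{equation}
\frac{\gamma}{\pi}\int_{-\infty}^{0}\mathrm{d}t\,|\widetilde{D}(t)|^{2}
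\leqslant1-\mu.
\label{acausal}
\end{equation}
The left-hand side is the rate of the events in which the decay precedes the
production, in units of $\sigma_{\ph}$.

Two examples are useful. A sharp cutoff at $|x|=w$ saturates (\ref{half}). For
the regulator of formula (\ref{free}), the integral
$\int\mathrm{d}x\,x^{2}/(x^{4}+ax^{2}+c^{2})=\pi/\sqrt{a+2c}$ gives
\begin{equation}
\mu=\frac{\gamma}{\sqrt{\gamma^{2}+4\mathcal{E}^{4}}}.
\label{rational}
\end{equation}
In this case the series converges everywhere if $\gamma<2\mathcal{E}^{2}$, which
implies $\mu<1/\sqrt{2}$.

We are ready to discuss the Higgs boson. The process $e^{+}e^{-}\rightarrow
Z\mu^{+}\mu^{-}$ at $\sqrt{s}>m_{Z}+m_{H}$ has the form (\ref{amp}), where $q$
is the momentum of the muon pair and $r$ is proportional to the $HZZ$ coupling
times the muon Yukawa coupling. The $Z$ boson can be replaced by a pair of
neutrinos away from the $Z$ peak. All the external particles are physical
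\cite{nature}. Thus, (A) and (B) apply and the Higgs boson is not a fakeon. No
new measurement is needed to reach this conclusion.

The data allow us to deal with the damped versions as well. The LHC analyses
integrate over mass windows much larger than $\Gamma_{H}\simeq4.1$\,MeV
\cite{YR4}. With the couplings of the standard model, the signal strength they
measure is then (\ref{mu}), up to the small effects of the interference with the
background and of the electroweak loops that contain Higgs thresholds. The CMS
combination \cite{CMS}, which includes the theoretical uncertainties, gives
\begin{equation}
\mu_{H}=1.014_{-0.053}^{+0.055}.
\label{data}
\end{equation}
By (\ref{optical}), this is also the value of
$\mathcal{I}_{ZH}^{Z}/\mathcal{I}_{\ph}$, the ratio that was expected to vanish.
Treating the error as Gaussian, the bound (\ref{conv}), valid for every
convergent damping, lies 3.7 standard deviations below (\ref{data}). The bound
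$1/\sqrt{2}$ lies more than five below it.

At two standard deviations we have $\mu_{H}>0.9$. Hence, for every damping, the
left-hand sides of (\ref{distance}) and (\ref{acausal}) are smaller than $0.1$.
Formula (\ref{rational}) gives $\mathcal{E}^{2}<0.25\,\gamma$. If $D$ vanishes
for $|x|<w$, we have $\mu\leqslant(2/\pi)\arctan(\gamma/w)$, so $w<0.16\,\gamma$.
In other words, a forbidden zone around the Higgs peak must have a half-width
\begin{equation}
\frac{w}{2m_{H}}<0.08\,\Gamma_{H}\simeq0.33\,\text{MeV},
\end{equation}
while the peak uncertainty of ref. \cite{peak} is $\Gamma_{H}/2\simeq2$\,MeV.

The top quark is treated in the same way. We take $e^{+}e^{-}\rightarrow
bW^{+}\bar{b}W^{-}$, where $q$ is the momentum of the $bW^{+}$ pair and the other
pair is away from the top peak. Again, (A) and (B) apply, so the top quark is not
a fakeon. A damping would multiply the pair production rate by $\mu_{t}^{2}$.
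ATLAS measures $829\pm15$\,pb at 13\,TeV, against a prediction of
$832_{-45}^{+40}$\,pb \cite{ATLAS}. If the QCD corrections to the production are
kept at their usual values, we find $\mu_{t}^{2}=1.00\pm0.06$, whereas
(\ref{conv}) requires $\mu_{t}^{2}\leqslant0.67$.

The gluons are massless, so they need a separate argument, which is independent
of the causality objection of \cite{diagrammar}. Consider the
$\mathcal{O}(\alpha_{s})$ correction to $\sigma(e^{+}e^{-}\rightarrow$
hadrons$)$, with massless quarks and a small gluon mass $m_{g}$ as a regulator.
Setting $L=\ln(s/m_{g}^{2})$, the virtual and real contributions, divided by the
Born cross section, are \cite{field}
\begin{equation}
\frac{2\alpha_{s}}{3\pi}\left(-L^{2}+3L-\frac{7}{2}+\frac{\pi^{2}}{3}\right),
\qquad
\frac{2\alpha_{s}}{3\pi}\left(L^{2}-3L+5-\frac{\pi^{2}}{3}\right),
\end{equation}
and add up to $\alpha_{s}/\pi$. If the gluon is fake, the second one is absent.
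The first one is unchanged, because the only thresholds of the vertex and the
self-energies that involve the gluon are in the squared momenta of the external
quarks, where they are not reached. The correction therefore tends to $-\infty$
when the regulator is removed. With fake gluons, not even the total hadronic
cross section has a perturbative expansion.

Finally, we come to the right-handed neutrinos. In the Dirac case, they share
their poles with the left-handed ones, and a Lorentz invariant projection cannot
separate the helicities of a massive particle. The only way to remove part of
the pole is to write the Dirac field in terms of two degenerate Majorana fields,
$\nu_{L}=(\psi_{1}+i\psi_{2})_{L}/\sqrt{2}$, and make $\psi_{2}$ fake. The $Z$
boson couples to $\psi_{1}\psi_{1}$ with half the usual strength, so this species
would count for $1/4$ in the invisible $Z$ width. The effective number of
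neutrinos would be at most $9/4$, against the measured $2.984\pm0.008$
\cite{LEP}.

With Majorana masses, the prescriptions are assigned to the mass eigenstates.
Let $N$ be an eigenstate other than the three ordinary neutrinos $\nu_{j}$, and
assume that its mixings $U_{\alpha N}$ with the flavors $\alpha$ are not all
zero. The $Z$ boson couples to two eigenstates through
$C_{ab}=\sum_{\alpha}U_{\alpha a}^{\ast}U_{\alpha b}$. The $3\times3$ block
$U_{\alpha j}$ is nearly unitary, hence invertible, so $C_{Nj}\neq0$ for some
$j$. For $k\neq j$, the amplitude of $N\rightarrow\nu_{j}\nu_{k}\nu_{k}$ has a
$Z$ pole in the invariant mass of the $\nu_{k}\nu_{k}$ pair, with couplings
$C_{Nj}$ and $C_{kk}\simeq1$. No other tree diagram has this pole, so the
amplitude does not vanish identically. The same is true of
$e^{+}e^{-}\rightarrow\nu_{j}N$, because of its $Z$ pole in the $s$ channel. We
thus have a process of the form (\ref{amp}) whenever the decay is kinematically
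allowed. Since the ordinary neutrinos are lighter than about $0.45$\,eV
\cite{KATRIN}, this is guaranteed for $m_{N}\gtrsim1.4$\,eV. By (A) and (B), $N$
is not a fakeon, however heavy it is and however small its mixings are.

Some possibilities are not covered by our arguments. One is a right-handed
neutrino that is decoupled, or too light to decay into three neutrinos. Another
is to damp the propagator of $N$ on a new scale much larger than its width.
This abandons the rule (\ref{pred}), but cannot be confronted with data at
present. Third, we do not exclude distortions of the Higgs peak that violate
(\ref{damped}) and happen to give $\mu\simeq1$. By (\ref{optical}), they have
the imaginary parts of a physical particle, so they do not describe a fakeon.

In conclusion, the four cases left open in ref. \cite{nature} are settled, up to
the exceptions just listed. The Higgs boson, the top quark and the right-handed
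neutrinos of the seesaw mechanism cannot be fakeons, because they decay. Fake
gluons are excluded by the infrared divergences, and fake Dirac partners of the
neutrinos by the $Z$ width. The proofs of (A) and (B) do not depend on the sign
of the residue, so they also concern the spin-2 fakeon of quantum gravity, which
decays into matter \cite{absograv}. Where it can be produced, its perturbative
expansion must be replaced by something else, such as the resummation of ref.
\cite{strumia}, and its decay products must appear at a resonant rate if the
convergent series is trusted. Fakeons that cannot decay, like those of the fake
inert doublet model \cite{fIDM}, are not affected by these results.

\end{document}
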